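\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, centering, total={6in, 8in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\Hyp}{\mathbb H^2}

\begin{document}
\title[Separability from one filling curve]{Separability in mapping class groups from one filling curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hagen and Sisto proved that a torsion-free malnormal convex-cocompact subgroup of the mapping class group of a closed surface is separable if its extension group is conjugacy separable. We give a one-page proof from textbook facts. Because a filling curve has finite stabiliser, the subgroup has finite index in its profinite closure, and malnormality forces the index to be one.
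\end{abstract}

\maketitle

\section{Introduction}

The \emph{profinite closure} of a subgroup $H$ of a given group is $\overline H=\bigcap_q q^{-1}(q(H))$, where $q$ runs over the homomorphisms from that group to finite groups. One calls $H$ \emph{separable} if $\overline H=H$. A group is \emph{conjugacy separable} if any two non-conjugate elements stay non-conjugate in some finite quotient.

Let $\Sigma_{\mathfrak g}$ be the closed connected oriented surface of genus $\mathfrak g$. Whether every convex-cocompact subgroup of $\MCG(\Sigma_{\mathfrak g})$, in the sense of \cite{FMo}, is separable is a question of Reid \cite[Question 3.5]{Reid}. The virtually cyclic case is due to Leininger--McReynolds \cite{LM}, and Hagen--Sisto \cite{HS} found the first examples beyond it. Their main theorem is a criterion in terms of the extension $\Gamma_H$, the preimage of $H\leq\MCG(\Sigma_{\mathfrak g})$ in the mapping class group of the once-punctured surface.

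The purpose of this note is to give a simple proof of that criterion. Recall that $H$ is \emph{malnormal} if $H\cap fHf^{-1}=\{1\}$ whenever $f\notin H$.

\begin{thm}\label{thm:criterion}
Suppose that $H\leq\MCG(\Sigma_{\mathfrak g})$, with $\mathfrak g\geq1$, is torsion-free and malnormal, and that $\Gamma_H$ is conjugacy separable. Then $H$ is separable.
\end{thm}

This is \cite[Theorem 1.1]{HS}, except that we do not assume convex-cocompactness. The same argument recovers the application \cite[Corollary 1.3]{HS}. As in that paper, the examples come from work of Mj, with Manning and Sageev \cite{MMS}, and their conjugacy separability comes from Minasyan--Zalesskii \cite{MZ}.

\begin{cor}\label{cor:examples}
If $\mathfrak g\geq3$ and $n\geq1$, then the separable convex-cocompact subgroups of $\MCG(\Sigma_{\mathfrak g})$ that are free of rank $n$ fall into infinitely many conjugacy classes.
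\end{cor}

The proof in \cite{HS} uses hyperbolicity of the curve graph and acylindricity to control the elements of a coset of $H$ that are not pseudo-Anosov. It then studies products of high powers in the surface group. Fournier-Facio \cite[Theorem A]{FF} later found a shorter proof of the following stronger statement.

\begin{thm}[Fournier-Facio]\label{thm:general}
For $\mathfrak g\geq2$, every $H\leq\MCG(\Sigma_{\mathfrak g})$ with $\Gamma_H$ conjugacy separable is separable.
\end{thm}

His argument applies to many other outer automorphism groups. It rests on acylindrical hyperbolicity of $\Aut(\pi_1\Sigma_{\mathfrak g})$ and on the theory of elementary closures and suitable subgroups \cite{DGO,Hull}, which supply a closed curve with trivial stabiliser. Our proofs use no curve graphs, acylindrical actions or Nielsen--Thurston theory, apart from the definition of convex-cocompactness in Corollary~\ref{cor:examples}.

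\subsection*{Outline of proofs}
Like \cite{HS,FF}, we begin with Grossman's argument \cite{Grossman}. It shows that $H$ and $\overline H$ have the same orbits on closed curves (Lemma~\ref{lem:grossman}). Both earlier proofs go on to look for a curve that distinguishes a given mapping class from all elements of $H$, and this is where their work lies.

Our observation is that no such curve needs to be found, because $\overline H$ is a group. Any filling curve has finite stabiliser, so $H$ has finite index in $\overline H$. An infinite malnormal subgroup cannot have finite index in a larger subgroup, so $H=\overline H$. The proof of Theorem~\ref{thm:criterion} is complete at the end of Section~\ref{sec:filling}.

Section~\ref{sec:asymmetric} can be skipped. It shows that Theorem~\ref{thm:general} is also within reach of classical methods, by counting the self-intersections of a filling curve with signs. Corollary~\ref{cor:examples} is proved in Section~\ref{sec:MMS}. As in \cite{FF}, the examples do not have to be malnormal, so we neither use nor reprove the construction of malnormal examples in \cite[Theorem 1.2]{HS}.

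\section{Preliminaries}

\subsection{Mapping class groups}
Unless stated otherwise, $\mathfrak g\geq2$. Write $\Sigma=\Sigma_{\mathfrak g}$ and $G=\pi_1\Sigma$, and fix a hyperbolic metric on $\Sigma$. By the Dehn--Nielsen--Baer theorem \cite[Chapter 8]{FM}, we may regard $\MCG(\Sigma)$ as a subgroup of $\Out(G)$, and $\Gamma_H$ as the preimage of $H$ in $\Aut(G)$.

We identify $G$ with its group of inner automorphisms, so that $G\leq\Gamma_H$ and $\psi x\psi^{-1}=\psi(x)$ for $\psi\in\Aut(G)$ and $x\in G$. Let $[x]$ denote the conjugacy class of $x$ in $G$, that is, a free homotopy class of oriented closed curves. Then $x,y\in G$ are conjugate in $\Gamma_H$ exactly when $[y]\in H\cdot[x]$.

Let $M$ be the kernel of the action of $\MCG(\Sigma)$ on $H_1(\Sigma;\mathbb Z/3)$. It is a torsion-free subgroup of finite index \cite[Theorem 6.9]{FM}.

\subsection{Grossman's argument}
The next lemma is a form of \cite[Proposition 2.5]{HS}, which adapts \cite{Grossman}. We include the proof.

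\begin{lem}\label{lem:grossman}
If $\Gamma_H$ is conjugacy separable, then $\overline H\cdot[x]=H\cdot[x]$ for every $x\in G$.
\end{lem}

\begin{proof}
Let $\phi\in\Aut(G)$ represent an element of $\overline H$, and let $\pi$ be a homomorphism from $\Gamma_H$ onto a finite group. Since $G$ is finitely generated, $G\cap\ker\pi$ contains a characteristic subgroup $N$ of finite index in $G$. By the definition of $\overline H$, some $\psi\in\Gamma_H$ has the same image as $\phi$ in the finite group $\Out(G/N)$. Multiplying $\psi$ by an element of $G$, we can assume that they have the same image in $\Aut(G/N)$. Hence
\[
\pi(\phi(x))=\pi(\psi(x))=\pi(\psi)\,\pi(x)\,\pi(\psi)^{-1}.
\]
So $\phi(x)$ and $x$ are conjugate in every finite quotient of $\Gamma_H$, and therefore in $\Gamma_H$.
\end{proof}

\section{Filling curves}\label{sec:filling}

A closed geodesic \emph{fills} if it cuts $\Sigma$ into discs. It is classical that such geodesics exist (Lemma~\ref{lem:coset} contains a proof). The following is also well known.

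\begin{lem}\label{lem:finite}
If $[x]$ is represented by a filling geodesic $\gamma$, then its stabiliser $F\leq\MCG(\Sigma)$ is finite.
\end{lem}

\begin{proof}
The preimage of $\gamma$ cuts $\Hyp$ into convex polygons of diameter at most some $D$. Geodesics realise the geometric intersection number, so $\gamma$ cuts any simple closed geodesic $c$ into at most $i(c,\gamma)$ arcs, each of length at most $D$. For $f\in F$, the geodesic length of $f(c)$ therefore satisfies
\[
\ell(f(c))\leq D\, i(f(c),\gamma)=D\, i(c,\gamma).
\]
There are finitely many closed geodesics of bounded length, so the orbit $F\cdot c$ is finite. By the Alexander method \cite[Proposition 2.8]{FM}, there are simple closed curves $c_1,\dots,c_k$ such that only finitely many mapping classes fix all of them. Hence $F$ is finite.
\end{proof}

\begin{prop}\label{prop:index}
Suppose that $\Gamma_H$ is conjugacy separable. Then $H$ has finite index in $\overline H$. If moreover $H\leq M$, then $H=\overline H$.
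\end{prop}

\begin{proof}
Fix $x$ and $F$ as in Lemma~\ref{lem:finite}. If $f\in\overline H$, then Lemma~\ref{lem:grossman} gives $h\in H$ with $f[x]=h[x]$, that is, $h^{-1}f\in F$. Thus $\overline H\subseteq HF$, and $[\overline H:H]\leq|F|$. If $H\leq M$, then also $\overline H\leq M$, so $h^{-1}f\in F\cap M=\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\mathfrak g\geq2$. If $H$ is trivial, then $H\leq M$ and Proposition~\ref{prop:index} applies. Otherwise $H$ is infinite, being torsion-free. For $f\in\overline H$, both $H$ and $fHf^{-1}$ have finite index in $\overline H$, so their intersection is infinite. By malnormality, $f\in H$.

If $\mathfrak g=1$, the mapping class group is $SL_2(\mathbb Z)$. The central involution $-I$ normalises $H$ and does not belong to it, so malnormality makes $H$ trivial. Reduction modulo primes shows that the trivial subgroup is separable.
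\end{proof}

\section{Curves without symmetries}\label{sec:asymmetric}

Theorem~\ref{thm:general} follows at once from Lemma~\ref{lem:grossman} and the next proposition, since together they give $\overline H\subseteq HF$ with $F=\{1\}$. The proposition is contained in \cite{FF}, where it is deduced from acylindrical hyperbolicity.

\begin{prop}\label{prop:asymmetric}
There is $x\in G$ such that $[x]$ has trivial stabiliser in $\MCG(\Sigma)$.
\end{prop}

We use some classical facts about the action of $G$ on $\Hyp$ and on its boundary circle $S^1$. Each $w\neq1$ has an axis, running from the repelling point $w^-$ to the attracting point $w^+$. Axes that share an endpoint coincide, and the stabiliser of an axis is a cyclic group of translations. Every orbit in $S^1$ is dense, and some geodesic has a dense orbit in the space of geodesics \cite{Hedlund}. Finally, the action on $S^1$ extends to a faithful action of $\Gamma_{\MCG(\Sigma)}$ by orientation-preserving homeomorphisms \cite[Section 8.2]{FM}. This group therefore acts on oriented geodesics, viewed as pairs of endpoints, preserving crossings and their signs.

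\begin{lem}\label{lem:coset}
Every coset $x_0N$ of a nontrivial normal subgroup $N\lhd G$ contains an element represented by a filling geodesic.
\end{lem}

\begin{proof}
Let $\mathcal U$ be the set of geodesics $L\subset\Hyp$ such that every geodesic crosses some $G$--translate of $L$. Any geodesic with dense orbit lies in $\mathcal U$. Also, $\mathcal U$ is open. Indeed, it is enough to test the compact set of geodesics that meet a compact fundamental domain. As crossing is an open condition, finitely many translates of $L$ suffice for these, and they still suffice after $L$ is perturbed. So there are disjoint closed arcs $U,V\subset S^1$ such that all geodesics from $V$ to $U$ lie in $\mathcal U$.

Fix $w\in N-\{1\}$, and choose conjugates $u,v$ of $w$ with $u^+$ in the interior of $U$ and $v^-$ in the interior of $V$. An element of $G$ taking $w^+$ to $w^-$ would reverse the axis of $w$, so $x_0v^+\neq u^-$. By north--south dynamics, for large $n$ the element $x=u^nx_0v^n\in x_0N$ maps $U$ into its interior, and $x^{-1}$ maps $V$ into its interior. Hence $x\neq1$ has a fixed point in each arc, and its axis $L$ lies in $\mathcal U$.

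The image of $L$ fills. Otherwise some complementary component would lift to a convex region invariant under a nontrivial element of $G$. The axis of that element would lie in the closure of the region, and so would cross no translate of $L$.
\end{proof}

The count in the following proof is a homological version of Turaev's self-intersection invariants \cite{Tur91,Tur04}.

\begin{proof}[Proof of Proposition~\ref{prop:asymmetric}]
Let $x_0\in G$ be represented by a figure-eight curve $\beta$, with one transverse double point $p$, whose lobes have classes $a,b$ forming part of a basis of $H_1(\Sigma;\mathbb Z)$. Such a curve can be drawn in a pair of pants with connected complement. Let $K$ be the kernel of the map from $G$ to the free abelian group $\Lambda=H_1(\Sigma;\mathbb Z)/\langle a+b\rangle$. Then $x_0\in K$, so $\beta$ lifts to a closed curve $\hat\beta$ in the cover $\hat\Sigma=\Hyp/K$, which has deck group $\Lambda$.

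For $\lambda\in\Lambda-\{0\}$, let $\mu(\lambda)$ be the algebraic intersection number of $\hat\beta$ with $\lambda\hat\beta$. These curves can only meet above $p$, and the two points of $\hat\beta$ above $p$ differ by the deck transformation $a$. So they meet only if $\lambda=\pm a$, and then exactly once. Since $\mu(-\lambda)=-\mu(\lambda)$, there is a unique $\lambda_0$ with $\mu(\lambda_0)=1$.

The normal subgroup $[K,K]$ is nontrivial, as $K$ contains the nonabelian group $[G,G]$. Lemma~\ref{lem:coset} gives $x\in x_0[K,K]$ represented by a filling geodesic. Its homology class $a+b$ is primitive, so the stabiliser in $G$ of its oriented axis $L$ is $\langle x\rangle$. Let $X$ be the set of translates $gL$, for $g\in G$, that cross $L$. Each has a \emph{sign}, that of the crossing, and a \emph{label}, the image of $g$ in $\Lambda$. The image of $L$ in $\hat\Sigma$ is a closed geodesic homologous to $\hat\beta$. Computing $\mu$ with this geodesic shows that $\mu(\lambda)$ is the signed count of the finitely many $\langle x\rangle$--orbits in $X$ with label $\lambda$.

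Let $C$ be the centraliser of $x$ in $\Gamma_{\MCG(\Sigma)}$. The stabiliser of $[x]$ is $F=C/\langle x\rangle$, which is finite by Lemma~\ref{lem:finite}. Each $\psi\in C$ fixes the endpoints of $L$ and sends $gL$ to $\psi(g)L$. Thus it permutes $X$ preserving signs, and it changes labels by the automorphism that it induces on $\Lambda$. That automorphism must preserve $\mu$, so it fixes $\lambda_0$. Hence $F$ acts, preserving signs, on the set of $\langle x\rangle$--orbits with label $\lambda_0$.

This action is free. Indeed, an element of $F$ fixing an orbit has a representative $\psi\in C$ fixing some $L'\in X$. A positive power of $\psi$ lies in $\langle x\rangle$ and fixes $L'$, so is trivial. Then $\psi$ is an orientation-preserving homeomorphism of $S^1$ of finite order with a fixed point, so $\psi=1$.

It follows that $|F|$ divides both the number of positive orbits and the number of negative orbits with label $\lambda_0$. Their difference is $\mu(\lambda_0)=1$, so $F$ is trivial.
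\end{proof}

\section{MMS subgroups}\label{sec:MMS}

We now deduce Corollary~\ref{cor:examples} from Proposition~\ref{prop:index}. A finitely generated subgroup is convex-cocompact exactly when its orbit map to the curve graph is a quasi-isometric embedding \cite{KL}. We need two results, both of which are also used in \cite{HS}.

\begin{itemize}
\item For $\mathfrak g\geq3$, there is a convex-cocompact $Q\leq\MCG(\Sigma_{\mathfrak g})$, free of rank $2$, such that $\Gamma_Q$ is hyperbolic and virtually compact special \cite[Section 5]{MMS}.
\item Every finite-index subgroup of a virtually compact special hyperbolic group is conjugacy separable \cite[Theorem 1.1]{MZ}.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
If $Q'\leq Q$ has finite index, then $\Gamma_{Q'\cap M}$ has finite index in $\Gamma_Q$ and so is conjugacy separable. By Proposition~\ref{prop:index}, $Q'\cap M$ is closed in the profinite topology of $\MCG(\Sigma)$. So is $Q'$, being a finite union of its cosets. By Hall's theorem \cite{Hall}, every finitely generated subgroup of $Q$ is an intersection of such subgroups $Q'$, and is therefore separable in $\MCG(\Sigma)$. It is also undistorted in the free group $Q$, hence convex-cocompact.

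Let $h_1,\dots,h_n$ freely generate a subgroup of $Q$, and put $H_k=\langle h_1^k,\dots,h_n^k\rangle$ for $k\geq1$. Each $H_k$ is separable, convex-cocompact and free of rank $n$. Its nontrivial elements have cyclically reduced length at least $k$ in the basis $h_1,\dots,h_n$ of $H_1$. Since $H_1$ quasi-isometrically embeds in the curve graph, the infimum of their stable translation lengths there tends to infinity with $k$. This infimum is finite and depends only on the conjugacy class of $H_k$, so the $H_k$ represent infinitely many conjugacy classes.
\end{proof}

\end{document}
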